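\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title[MKG in 2D: a short proof and a correction]{Well-posedness of the Maxwell-Klein-Gordon system in 2D: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of local well-posedness for the Maxwell-Klein-Gordon system in the plane, in Coulomb and in Lorenz gauge, with $\phi$ and $A$ in Fourier-Lebesgue spaces $\wH^{s,r}$ and $\wH^{l,r}$, $1<r\le2$. Such a theorem was stated by Pecher, but it is false as stated. For every $r<2$ his range contains exponents $s\le\frac2r-\frac12$, and we show that the solution map is discontinuous there. The treatment of the Gauss law and of $A_0$ also needs correction. We prove the corrected theorem for all his other exponents, which for $r=2$ is his entire range, and for rougher potentials when $r<2$.
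\end{abstract}
\maketitle

\section{Introduction and main results}

We study the system
\begin{equation}\label{MKG}
D^\mu D_\mu\phi=m^2\phi,\qquad \partial^\nu F_{\mu\nu}=j_\mu:=\im(\phi\overline{D_\mu\phi})
\end{equation}
for a complex field $\phi$ and a real potential $A=(A_0,\bA)$ on $\R^{1+2}$. Here $m>0$, $D_\mu=\partial_\mu+iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, and the metric is $\mathrm{diag}(-1,1,1)$. We impose either the Coulomb gauge $\nabla\cdot\bA=0$ or the Lorenz gauge $\partial^\mu A_\mu=0$. Write $(\phi_0,\phi_1)$ and $(a_\mu,\dot a_\mu)$ for the values of $(\phi,\partial_t\phi)$ and $(A_\mu,\partial_tA_\mu)$ at $t=0$. The equation with $\mu=0$ forces the Gauss law
\begin{equation}\label{Gauss}
\nabla\cdot\dot\ba-\Delta a_0=\im(\phi_0\overline{\phi_1})-|\phi_0|^2a_0 .
\end{equation}

The null structure of \eqref{MKG} was found by Klainerman and Machedon \cite{KM} in Coulomb gauge and by Selberg and Tesfahun \cite{ST} in Lorenz gauge. Both used it for finite energy data in three dimensions. In the plane, with $\phi_0\in H^s$ and $\ba\in H^l$, Pecher \cite{P0} reached $(s,l)=(\frac34+,\frac14+)$ in Lorenz gauge. Czubak and Pikula \cite{CP} reached $(\frac58+,\frac14+)$ and $(\frac12+,\frac12+)$ in Coulomb gauge. Wave equations with Fourier-Lebesgue data were studied by Gr\"unrock \cite{G1} and, in the plane, by Grigoryan with Nahmod \cite{GN} and with Tanguay \cite{GT}. Building on this work, Pecher \cite[Theorems 1.1 and 1.2]{P} stated local well-posedness in both gauges for $1<r\le2$ and
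\begin{equation}\label{old}
\begin{gathered}
s-1\le l\le s,\qquad s>\tfrac{13}{8r}-\tfrac5{16},\qquad l>\tfrac7{4r}-\tfrac58,\\
2s-l>\tfrac3{2r},\qquad 2l-s>\tfrac2r-\tfrac54 .
\end{gathered}
\end{equation}
(We refer to the arXiv version.) Our aim is a simpler proof of these theorems. They cannot be proved verbatim, because parts of them are false. We prove corrected statements and show why each correction is needed.

We write $\Box=\partial_t^2-\Delta$ and $\Lambda=(1-\Delta)^{1/2}$. The spatial and space-time Fourier transforms are $\hat u$ and $\tilde u$.

\begin{Def}
Let $1<r\le2$ and $\frac1p+\frac1r=1$. The spaces $\wH^{s,r}$ and $X^r_{s,b,\pm}$ have the norms
$$\|\jb\xi^s\hat f\|_{L^p},\qquad \|\jb\xi^s\jb{\tau\mp|\xi|}^b\tilde u\|_{L^p}.$$
The suffix $[0,T]$ denotes restriction in time. The half-waves of $u$ are $u_\pm=\frac12(u\mp i\Lambda^{-1}\partial_tu)$. By $W$ we denote the space of functions on $\R^2$ whose Fourier transform is a finite measure. By $\dot H^{0+}$ we mean $\dot H^\epsilon\subset L^{2/(1-\epsilon)}$ for small $\epsilon>0$.
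\end{Def}

Our range of exponents is
\begin{equation}\label{new}
\begin{gathered}
s-1\le l\le s,\qquad s>\tfrac2r-\tfrac12,\qquad l>\tfrac3{2r}-\tfrac12,\\
2s-l>\tfrac3{2r},\qquad 2l-s>\tfrac3{2r}-1 .
\end{gathered}
\end{equation}
It coincides with \eqref{old} for $r=2$. For $r<2$ it contains every point of \eqref{old} with $s>\frac2r-\frac12$. Nonlinear terms are understood as the continuous extensions given by the estimates of Section 3.

\begin{theorem}[Coulomb gauge]\label{T1}
Assume $1<r\le2$ and \eqref{new}. Let $(\phi_0,\phi_1)\in\wH^{s,r}\times\wH^{s-1,r}$, let $(\ba,\dot\ba)\in\wH^{l,r}\times\wH^{l-1,r}$ be real and divergence free, and let $a_0\in W$ be a real solution of \eqref{Gauss}. There are $b>\frac12+\frac1{2r}$ and $T>0$, the latter depending on the data only through their norms, such that \eqref{MKG} has a unique solution in Coulomb gauge with
\begin{gather*}
\phi\in(X^r_{s,b,+}+X^r_{s,b,-})[0,T]\cap C^1([0,T],\wH^{s-1,r}),\\
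\bA\in(X^r_{l,b,+}+X^r_{l,b,-})[0,T]\cap C^1([0,T],\wH^{l-1,r}),\\
A_0\in C^0([0,T],W),\qquad\partial_tA_0\in C^0([0,T],\dot H^{0+}).
\end{gather*}
It satisfies $(\phi,\bA)\in C^0([0,T],\wH^{s,r}\times\wH^{l,r})$. The dependence on the data is locally Lipschitz, and higher regularity persists. If $\frac12<s'\ne1$ and $\wH^{s,r}\subset H^{s'}$, then also
$$A_0\in C^0([0,T],\dot H^{\min(2s',s'+1)}),\qquad \partial_tA_0\in C^0([0,T],\dot H^{\min(2s'-1,s')}).$$
\end{theorem}

\begin{theorem}[Lorenz gauge]\label{T2}
Assume $1<r\le2$ and \eqref{new}. Let $(\phi_0,\phi_1)\in\wH^{s,r}\times\wH^{s-1,r}$, and let real $(a_\mu,\dot a_\mu)\in\wH^{l,r}\times\wH^{l-1,r}$ satisfy $\dot a_0=\nabla\cdot\ba$ and \eqref{Gauss}. With $b$ and $T$ as above, \eqref{MKG} has a unique solution in Lorenz gauge such that $\phi_\pm\in X^r_{s,b,\pm}[0,T]$ and $A_\pm\in X^r_{l,b,\pm}[0,T]$. It is continuous in time with values in the data space. The dependence on the data is locally Lipschitz, and higher regularity persists.
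\end{theorem}

\begin{theorem}\label{T3}
Let $1<r<2$ and $s\le\frac2r-\frac12$, and fix either gauge. There is $T_0>0$ such that for each $t\in(0,T_0]$ there is a sequence of smooth solutions on $[0,T_0]$ with the following properties. The field $\phi_0$ tends to $0$ in $\wH^{s,r}$ and all other data vanish, but $\bA(t)$ does not tend to $0$ in any $\wH^{l,r}$. These solutions lie in the classes of Theorem \ref{T1} or \ref{T2} for all exponents.
\end{theorem}

\noindent{\bf Remarks.} 1. For every $r<2$ the point $(s,l)=(\frac2r-\frac12,\frac2r-\frac34)$ satisfies \eqref{old}. So Theorem \ref{T3} contradicts the continuous dependence asserted in \cite[Theorem 1.1]{P}, and that given by the proof of \cite[Theorem 1.2]{P}. Within \eqref{old}, well-posedness holds exactly when $s>\frac2r-\frac12$. We do not decide whether individual solutions exist for the remaining $s$.

\noindent 2. The condition \eqref{Gauss} is absent from \cite[Theorem 1.2]{P}, but no solution exists without it. In Coulomb gauge, \cite{P} asserts $A_0(0)\in\dot H^{0+}\cap\dot H^{\min(2s,s+1)}$, which is a subspace of $W$. Thus our hypothesis on $a_0$ excludes only data for which that assertion already fails at $t=0$. Section 5 shows that $a_0$ need not decay and is not controlled by the other data.

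\noindent 3. For $r=2$ and $s\neq1$ we may take $s'=s$. If $a_0\in\dot H^{0+}$, this gives the regularity of $A_0$ stated in \cite{P}. In all other cases that regularity is false (Section 5), and we may take $s'$ arbitrarily close to $s+1-\frac2r$.

\medskip
The argument in \cite{P} treats $r=1+$ and $r=2$ separately and interpolates. It relies on the estimates of \cite{FK}, \cite{GT} and \cite{AFS}. We use none of these, and three estimates serve both gauges and all $r$. Two observations make this possible.

First, we give \emph{all} unknowns the modulation exponent $b=\frac12+\frac1{2r}+$. Then the transfer principle tolerates the negative modulation exponent of the nonlinearity. Every input may be taken at distance at most one from the cone, and no comparison of modulations is needed.

Second, the null symbol is bounded by the gradient of the phase. By the coarea formula, the null form estimate reduces to the length of a conic inside a disc.

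Several ingredients are borrowed. Bounding convolutions by the measure of their fibres, after tiling frequency space, follows Tao \cite{T} and Selberg \cite{S}, and \cite{G1,GT} for $r<2$. Integration over conics is the basis of \cite{FK,GN}. The usual transfer principle is in \cite{KS,G}. The threshold $\frac14$ for planar null forms goes back to Zhou \cite{Z}, and \cite{CP,P} already use a large modulation exponent for the potential. Recovering $A_0$ from $\partial_tA_0$ is an idea of \cite{CP}. The proof of Theorem \ref{T3} follows the scheme of Bejenaru and Tao \cite{BT}.

\section{Preliminaries}

Put $\kappa=\frac2r-1\in[0,1)$, so that
$$\kappa+\tfrac2p=1,\qquad \kappa+\tfrac1p=\tfrac1r,\qquad s>\kappa+\tfrac12 .$$
Let $\alpha=(2-\gamma)/r$ and $\beta=\gamma/p$, where $\gamma<\frac12$ is so close to $\frac12$ that
\begin{equation}\label{exp}
l>\alpha-\tfrac12,\qquad 2s-l>\alpha,\qquad 2l-s>\alpha-1 .
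\end{equation}
Note that $\alpha-\frac12>\kappa$ and $\alpha-\frac12\ge\frac1r-\beta$. Fix $b$ with $\frac12+\frac1{2r}<b<1-\beta$. Then $b-\beta>\frac1r$. We abbreviate $\wH^s=\wH^{s,r}$ and $X^s_\pm=X^r_{s,b,\pm}$, and set
$$h(\tau,\xi)=\jb{|\tau|-|\xi|},\qquad\|F\|_{Y^s}=\|\jb\xi^sh^{-\beta}\tilde F\|_{L^p}.$$
Capital letters $N,M$ denote dyadic numbers $\ge1$, and $P_N$ is the sharp projection to $N\le\jb\xi<2N$.

H\"older's inequality gives $X^s_\pm\subset C^0(\R,\wH^s)$, and $\wH^s\subset H^{s'}$ for $s'<s-\kappa$. The Hausdorff-Young inequality in $t$ and Minkowski's inequality give $C^0([0,T],\wH^s)\subset Y^s[0,T]$. We quote the standard linear estimate \cite[Section 2]{G}, valid since $0\le\beta<\frac1p$ and $0\le b\le1-\beta$. If $(\partial_t\mp i\Lambda)u=F$ and $T\le1$, then
\begin{equation}\label{lin}
\|u\|_{X^s_\pm[0,T]}\lesssim\|u(0)\|_{\wH^s}+T^{1-\beta-b}\|F\|_{Y^s[0,T]} .
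\end{equation}
The equation $(\Box+1)u=F$ is equivalent to $(\partial_t\mp i\Lambda)u_\pm=\mp\frac i2\Lambda^{-1}F$, with $u=u_++u_-$ and $\partial_tu=i\Lambda(u_+-u_-)$.

Suppose that the right-hand sides of such a first order system are sums of bounded multilinear maps from the $X$-spaces to the corresponding $Y$-spaces. Then \eqref{lin} and the contraction principle give existence, uniqueness and locally Lipschitz dependence in the usual way. All estimates below involve only moduli of Fourier transforms. Hence $\jb{\sum\xi_j}^k\lesssim\sum\jb{\xi_j}^k$ gives estimates at regularity $(s+k,l+k)$, $k\ge0$, which are linear in the higher norm. So this regularity persists on the whole interval. In particular, data in $\bigcap_k\wH^k$, which we call smooth, give smooth solutions.

We call $u$ \emph{thin}, with sign $\pm$, if $\tilde u$ is supported in $|\tau\mp|\xi||\le1$.

\begin{lemma}[Transfer]\label{transfer}
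Let $S$ be a multilinear operator whose symbol depends only on the spatial frequencies. If $\|S(u_1,\dots,u_k)\|_{Y^0}\le C\prod\|\tilde u_j\|_{L^p}$ for all thin $u_j$ with signs $\pm_j$, then $\|S(u_1,\dots,u_k)\|_{Y^0}\lesssim C\prod\|u_j\|_{X^0_{\pm_j}}$ for all $u_j$.
\end{lemma}
\begin{proof}
Cutting $\tau\mp_j|\xi|$ into unit intervals, write $u_j=\sum_{n\in\mathbb Z}e^{int}u_{j,n}$ with $u_{j,n}$ thin. The factors $e^{int}$ pass through $S$, and $\|e^{int}F\|_{Y^0}\lesssim\jb n^\beta\|F\|_{Y^0}$. Finally $\sum_n\jb n^\beta\|\tilde u_{j,n}\|_{L^p}\lesssim\|u_j\|_{X^0_{\pm_j}}$ by H\"older's inequality, since $b-\beta>\frac1r$.
\end{proof}

Each of the norms of $\wH^s$, $X^s_\pm$, $Y^s$ is the $\ell^p$ sum of the norms of the pieces $P_Nu$. In Section 5 we also need $\ell^2$ sums.

\begin{lemma}[Summation]\label{sum}
Let $S$ be as above, with $k=2$ or $3$. Suppose that, for some $\delta>0$ and a choice of these norms,
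$$\|P_{N_0}S(P_{N_1}u_1,\dots,P_{N_k}u_k)\|\lesssim M^{-\delta}\prod\|P_{N_j}u_j\|,$$
where $M$ is the second largest of $N_1,\dots,N_k$. Then $S$ is bounded in the $\ell^q$-summed norms for every $q\ge1$.
\end{lemma}
\begin{proof}
Given $M$, there are $O(\log 2M)$ choices for all input frequencies other than the largest, $N$. There are $O(\log^22M)$ pairs $(N_0,N)$ with $N\lesssim M$. For the other pairs $N_0\sim N$, and these terms sum in $\ell^q$. Now sum over $M$.
\end{proof}

\section{MKG in Coulomb gauge}

We begin with the three estimates used in both gauges. Given frequencies $\xi_1,\xi_2$ and signs $\pm_1,\pm_2$, put
$$\omega_j=\pm_j\xi_j/|\xi_j|,\qquad\theta=|\omega_1-\omega_2| .$$

\begin{prop}\label{main}
Assume \eqref{new}. Let $Q$ be a bilinear operator whose symbol is $O(\jb{\xi_2}(\theta+\jb{\xi_1}^{-1}+\jb{\xi_2}^{-1}))$. For all signs,
\begin{align}
\|uv\|_{Y^{l-1}}&\lesssim\|u\|_{X^s_{\pm_1}}\|v\|_{X^{s-1}_{\pm_2}},\label{E1}\\
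\|Q(u,v)\|_{Y^{s-1}}&\lesssim\|u\|_{X^l_{\pm_1}}\|v\|_{X^s_{\pm_2}},\label{E2}\\
\|uvw\|_{Y^{s-1}}&\lesssim\|u\|_{X^l_{\pm_1}}\|v\|_{X^l_{\pm_2}}\|w\|_{X^s_{\pm_3}}.\label{E3}
\end{align}
\end{prop}

Conjugation exchanges $X^s_+$ and $X^s_-$. Since $l\le s$, \eqref{E3} also bounds $A|\phi|^2$ in $Y^{l-1}$. So \eqref{E1} and \eqref{E3} together control the current in $Y^{l-1}$.

In the next two lemmas $M=\min(N_1,N_2)$ and $N_*=\min(N_0,N_1,N_2)$. Fix $\xi\ne0$ with $\jb\xi\sim N_0$. Let $\xi_1=\eta$, $\xi_2=\xi-\eta$ and
$$g(\eta)=\pm_1|\xi_1|\pm_2|\xi_2|,\qquad\Omega=\{\eta:\jb{\xi_1}\sim N_1,\ \jb{\xi_2}\sim N_2\}.$$
Direct computation gives
\begin{equation}\label{id}
|\nabla g|=\theta,\qquad \big|g^2-|\xi|^2\big|=|\xi_1||\xi_2|\theta^2 .
\end{equation}

\begin{lemma}\label{geo}
For all $c\in\R$, $L\ge1$ and all discs $B$ of radius $R$,
\begin{gather}
\int_{B\cap\{|g-c|\le2\}}\theta\,d\eta\lesssim R,\label{G1}\\
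|\Omega\cap\{|g-c|\le L\}|\lesssim M^2(L/N_*)^{1/2},\qquad\int_\Omega\jb{g-c}^{-\gamma}d\eta\lesssim M^2N_*^{-\gamma}.\label{G2}
\end{gather}
\end{lemma}
\begin{proof}
Almost every nonempty level set of $g$ is an ellipse or a branch of a hyperbola. Being convex, it has length at most $2\pi R$ inside $B$. Since $\theta=|\nabla g|$, the coarea formula gives \eqref{G1}.

For \eqref{G2} we may assume $N_1\le N_2$ and, as $|\Omega|\lesssim M^2$, also $N_*\gg1$. Let $\varphi$ be the angle between $\eta$ and $\xi$, so that $|\xi-\eta|^2=|\xi|^2+|\eta|^2-2|\xi||\eta|\cos\varphi$. For $\eta,\eta'\in\Omega$ with $|\eta|=|\eta'|$,
$$|g(\eta)-g(\eta')|\sim\frac{N_0N_1}{N_2}|\cos\varphi-\cos\varphi'|\sim N_*|\cos\varphi-\cos\varphi'| .$$
On each such circle, $|g-c|\le L$ therefore confines $\cos\varphi$ to an interval of length $O(L/N_*)$. This confines $\varphi$ to a set of measure $O((L/N_*)^{1/2})$, which proves the first bound. The second follows by summing over dyadic $L\le N_*$, since $\gamma<\frac12$, and using $|\Omega|\lesssim M^2$ where $|g-c|\ge N_*$.
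\end{proof}

\begin{lemma}\label{bil}
Let $u_j$ have frequency $\jb{\xi_j}\sim N_j$, with $f_j=\tilde u_j\ge0$. Let $u_1$ be thin, and let $f$ be the Fourier transform of $P_{N_0}(u_1u_2)$.
\begin{itemize}
\item[(a)] If $N_1\lesssim N_2$, then $\|h^{-\beta}f\|_p\lesssim M^{2\kappa}N_*^{\alpha-2\kappa}\|f_1\|_p\|h^{1/(2r)}f_2\|_p$.
\item[(b)] If $u_2$ is thin and $N_0\sim\max(N_1,N_2)$, then $\|h^{1/(2r)}f\|_p\lesssim M^\alpha\|f_1\|_p\|f_2\|_p$.
\item[(c)] If $u_2$ is thin and $Q_0$ has symbol $\vartheta=\theta+M^{-1}$, then
$$\|P_{N_0}Q_0(u_1,u_2)\|_{Y^0}\lesssim M^{\kappa-\beta}N_*^{1/p}\|f_1\|_p\|f_2\|_p .$$
\end{itemize}
\end{lemma}
\begin{proof}
Write $z_j=(\tau_j,\xi_j)$ with $z_0=z_1+z_2$, and $h_j=h(z_j)$. All integrals are restricted to $z_1\in\operatorname{supp}f_1$ and $\jb{\xi_j}\sim N_j$.

(a) Let $k_2=h^{\gamma\kappa}f_2\le h^{1/(2r)}f_2$. By duality we must bound the integral of
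$$f_0(z_0)f_1(z_1)f_2(z_2)h_0^{-\beta}=(f_0^rf_1^p)^{1/p}\,(k_2^ph_0^{-\gamma})^{1/p}\,(f_0^rh_2^{-\gamma})^\kappa,$$
where $f_0\ge0$ and $\|f_0\|_r=1$. By H\"older's inequality this integral is at most
$$\|f_1\|_p\|k_2\|_p\Big(\sup_{z_2}\int h_0^{-\gamma}dz_1\Big)^{1/p}\Big(\sup_{z_0}\int h_2^{-\gamma}dz_1\Big)^\kappa .$$
Since $\tau_1=\pm_1|\xi_1|+O(1)$, each inner integral is bounded by two integrals of the form \eqref{G2}. The first, with $\xi=\xi_2$ and $\eta=-\xi_1$, is $O(N_*^{2-\gamma})$. The second, with $\xi=\xi_0$, is $O(M^2N_*^{-\gamma})$. This gives (a).

(b) For fixed $z_0=(\tau,\xi)$, let $E$ be the set of $z_1$ with $f_1(z_1)f_2(z_0-z_1)\neq0$. On $E$ we have $|g(\xi_1)-\tau|\le2$, and $\tau_1$ ranges over an interval of length $2$. We claim that $|E|\lesssim M^{3/2}h_0^{-1/2}$. If $h_0\lesssim1$, which includes the case of bounded frequencies, this is \eqref{G2}. Otherwise $||g|-|\xi||\sim h_0$ on $E$, so \eqref{id} gives $\theta^2\gtrsim h_0/M$, and the claim follows from \eqref{G1} with $R\sim M$. Now use $f\lesssim|E|^{1/r}(f_1^p*f_2^p)^{1/p}$ and $\frac3{2r}\le\alpha$.

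(c) By \eqref{id}, $\min(|\xi_1|,|\xi_2|)\theta^2\le4||g|-|\xi||$. Hence $\vartheta^2\lesssim h_0/M$ on $E$. As $\vartheta\lesssim1$, we get $\vartheta\lesssim(h_0/M)^\gamma$, that is, $h_0^{-\beta}\vartheta\lesssim M^{-\beta}\vartheta^{1/r}$. By \eqref{G1}, for a disc $B$ of radius $R\lesssim M$,
\begin{equation}\label{G3}
\int_{E\cap\{\xi_1\in B\}}\vartheta\,dz_1\lesssim R .
\end{equation}
For fixed $z_0$ one disc of radius $O(M)$ contains all relevant $\xi_1$. So with $k_j=f_j^{p/2}$, H\"older's inequality gives
$$\int\vartheta^{1/r}f_1f_2\,dz_1\lesssim M^\kappa\Big(\int\vartheta^{1/2}k_1k_2\,dz_1\Big)^{2/p}.$$
It remains to show that the last integral has norm $O(N_*^{1/2}\|k_1\|_2\|k_2\|_2)$ in $L^2(dz_0)$. If $N_*\sim M$, this follows from Cauchy-Schwarz and \eqref{G3}. Otherwise $N_*=N_0$, and we tile the $\xi_1$-plane by squares $I$ of side $N_0$. If $\xi_1\in I$, then $\xi_2$ lies in the $O(N_0)$-neighbourhood $I'$ of $-I$. By Cauchy-Schwarz and \eqref{G3}, the square $I$ contributes $O(N_0^{1/2}\|1_Ik_1\|_2\|1_{I'}k_2\|_2)$. The sets $I'$ have bounded overlap, so we can sum over $I$.
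\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemmas \ref{transfer} and \ref{sum} we may take thin inputs with nonnegative Fourier transforms and dyadic frequencies. We must show that the constant, including the Sobolev weights, is $O(M^{-\delta})$. Here $N$ and $M$ are the largest and second largest input frequencies. Either $N_0\sim N$, or $N_0\ll N\sim M$. We repeatedly use that a monomial in frequencies from $[1,M]$ is largest when each of them is $1$ or $M$.

\emph{Proof of \eqref{E1}.} By Lemma \ref{bil}(a) the constant is at most $N_0^{l-1}N^{1-s}M^{2\kappa-s}N_*^{\alpha-2\kappa}$. If $N_0\sim N$, this is $N^{l-s}M^{\alpha-s}\le M^{\alpha+l-2s}$. Otherwise it is
\begin{equation}\label{HH}
M^{1+2\kappa-2s}N_0^{l-1+\alpha-2\kappa}\lesssim M^{1+2\kappa-2s}+M^{\alpha+l-2s}.
\end{equation}
Both exponents are negative. This is the only place in the proof where $s\ge\kappa+\frac12$ has to be strict.

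\emph{Proof of \eqref{E2}.} Put $l_0=\frac1r-\beta<l$. By Lemma \ref{bil}(c) the constant is
$$N_0^{s-1}N_1^{-l}N_2^{1-s}M^{l_0}(N_*/M)^{1/p}.$$
In the cases $N_0\sim N_2\ge N_1$, $N_0\sim N_1\ge N_2$ and $N_0\ll M$, this is $M^{l_0-l}$ times $1$, $(M/N)^{l+1-s}$ and $(N_0/M)^{s-1/r}$, respectively. These factors are bounded, since $s\le l+1$ and $s\ge\kappa+\frac12\ge\frac1r$.

\emph{Proof of \eqref{E3}.} The identity $2\xi_1=(\xi_1+\xi_2)+(\xi_1+\xi_3)-(\xi_2+\xi_3)$ and its permutations show that some pair of inputs satisfies $\jb{\xi_i+\xi_j}\sim N$. After relabelling, we may restrict to $\jb{\xi_2+\xi_3}\sim N$ and $N_3\le N_2\sim N$. The input regularities $s_1,s_2,s_3$ are then a permutation of $l,l,s$, and $M\sim\max(N_1,N_3)$. Apply Lemma \ref{bil}(b) to $u_2u_3$, and then (a) to the product with $u_1$. The constant is
$$N_0^{s-1}N^{-s_2}N_1^{2\kappa-s_1}\min(N_0,N_1)^{\alpha-2\kappa}N_3^{\alpha-s_3}.$$
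If $N_0\sim N$, then $s-1\le l\le s_2$ bounds this by
$$M^{s-1-s_2}N_1^{\alpha-s_1}N_3^{\alpha-s_3}\lesssim M^{\alpha+s-1-2l}+M^{2\alpha-1-2l}.$$
Both exponents are negative by \eqref{exp}. If $N_0\ll N$, then $N_1\sim M\sim N$, and the constant is $N_0^{s-1+\alpha-2\kappa}M^{2\kappa-s_1-s_2}N_3^{\alpha-s_3}$. At $N_0=M$ we obtain the previous bound. At $N_0=1$ we obtain at most $M^{2\kappa-2l}+M^{2\kappa+\alpha-2l-s}$. These exponents are negative because $l>\kappa$, $l>\alpha-\frac12$ and $s\ge\kappa+\frac12$.
\end{proof}

The potential $A_0$ needs only estimates at a fixed time. Let $Z^t=P_1W+\wH^t$, which embeds in $W$ if $t>1+\kappa$. Fix $\sigma$ with
$$\max(s,1+\kappa)<\sigma<\min(s+1,2s-\kappa).$$

\begin{lemma}\label{fixed}
The following products are bounded:
\begin{gather*}
\wH^l\cdot\wH^s\subset\wH^{s-1},\qquad\wH^s\cdot\wH^{s-1}\subset\wH^{\sigma-2},\qquad\wH^s\cdot\wH^s\subset\wH^{\sigma-1},\\
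Z^{t}\cdot\wH^{t'}\subset\wH^{t'}\qquad(t>1+\kappa,\ \ \kappa-1\le t'\le t).
\end{gather*}
If $a_0\in W$ solves \eqref{Gauss} with $\nabla\cdot\dot\ba=0$, then $a_0\in Z^\sigma$. Its norm there, and that of differences, is controlled by $(a_0,\phi_0,\phi_1)\in W\times\wH^s\times\wH^{s-1}$.
\end{lemma}
\begin{proof}
By Young's inequality, the dyadic constant for products in $\wH^0$ is $O(M^{2/r})$. If $N_0\ll M$, it is $O(N_0^{2/p}M^{2\kappa})$, by $\|\hat u*\hat v\|_\infty\le\|\hat u\|_2\|\hat v\|_2$ and H\"older's inequality. Lemma \ref{sum} therefore gives $\wH^{s_1}\cdot\wH^{s_2}\subset\wH^{s_0}$ whenever
$$s_0\le\min(s_1,s_2),\qquad s_1+s_2>2\kappa,\qquad s_1+s_2-s_0>1+\kappa .$$
Since $P_1W$ acts on every $\wH^{t'}$, all four products follow.

Next, \eqref{Gauss} gives $a_0=P_1a_0-\Delta^{-1}(1-P_1)(\im(\phi_0\overline{\phi_1})-|\phi_0|^2a_0)$. As $W$ acts on $\wH^0$, we get $a_0\in Z^{\min(\sigma,2)}$. If $a_0\in Z^t$ with $2\le t<\sigma$, then $|\phi_0|^2a_0\in\wH^{t-1}$, so $a_0\in Z^{\min(\sigma,t+1)}$. Finitely many steps express $a_0\in Z^\sigma$ as a bounded polynomial in $(a_0,\phi_0,\phi_1)$.
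\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use $\psi=D_0\phi$ as an unknown, which removes $\partial_tA_0$ from the equation for $\phi$. Let $\mathbb P$ be the projection onto divergence free fields, $\bj=(j_1,j_2)$ and $j_0=\im(\phi\overline\psi)$. Consider the system
\begin{equation}\label{C}
\begin{gathered}
\partial_t\phi=\psi-iA_0\phi,\qquad\Box\bA=\mathbb P\bj,\\
\partial_t\psi=(\Delta-m^2)\phi+2i\bA\cdot\nabla\phi-|\bA|^2\phi-iA_0\psi,
\end{gathered}
\end{equation}
in which $A_0$ is \emph{defined} by
\begin{equation}\label{A0}
A_0=\Lambda^{-2}(j_0+U),\qquad U(t)=a_0-\int_0^t\Delta^{-1}\nabla\cdot\bj\,dt' .
\end{equation}
By Lemma \ref{fixed}, $a_0\in Z^\sigma$ and $\psi(0)=\phi_1+ia_0\phi_0\in\wH^{s-1}$.

\emph{Iteration.} Let $(\phi,\psi,\bA)\in C^0([0,T],\wH^s\times\wH^{s-1}\times\wH^l)$. By Lemma \ref{fixed}, $D_1\phi,D_2\phi\in C^0\wH^{s-1}$ and $j_\mu\in C^0\wH^{\sigma-2}$. Moreover $\hat\jmath_\mu$ is bounded for $|\xi|\le2$, since $\wH^s\subset H^{1/2}$ and $\wH^{s-1}\subset H^{-1/2}$. Hence
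$$\Delta^{-1}\nabla\cdot\bj\in C^0(Z^{\sigma-1}\cap\dot H^{0+}),\qquad A_0\in C^0Z^\sigma,$$
with multilinear bounds. Consequently $A_0\phi\in C^0\wH^s$ and $A_0\psi\in C^0\wH^{s-1}$.

In this proof let $\phi_\pm=\frac12(\phi\mp i\Lambda^{-1}\psi)$. Then \eqref{C} becomes
\begin{align*}
(\partial_t\mp i\Lambda)\phi_\pm&=-\tfrac i2A_0\phi\mp\tfrac i2\Lambda^{-1}\big((1-m^2)\phi+2i\bA\cdot\nabla\phi-|\bA|^2\phi-iA_0\psi\big),\\
(\partial_t\mp i\Lambda)\bA_\pm&=\mp\tfrac i2\Lambda^{-1}(\bA+\mathbb P\bj).
\end{align*}
We iterate in the invariant subspace $\nabla\cdot\bA_\pm=0$, $\bA_-=\overline{\bA_+}$. There $\hat\bA_{\pm_1}(\xi_1)$ is orthogonal to $\xi_1$, so $\bA_{\pm_1}\cdot\nabla\phi_{\pm_2}$ has a symbol of size at most $|\xi_2|\theta$. Proposition \ref{main} and the bounds above show that the right-hand sides lie in $Y^s$ and $Y^l$. By Section 2, \eqref{C}--\eqref{A0} is locally well-posed, whether or not the data satisfy \eqref{Gauss}.

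\emph{Return to \eqref{MKG}.} The equations for $\phi$ and $\psi$ say that $D^\mu D_\mu\phi=m^2\phi$, with a real potential. For smooth solutions this implies $\partial_tj_0=\nabla\cdot\bj$, so $j_0+\Delta U$ is constant in time. The same follows for all solutions, by approximation with smooth unconstrained data. By \eqref{Gauss} the constant is zero. Thus $A_0=\Lambda^{-2}(1-\Delta)U=U$, and
\begin{equation}\label{ell}
-\Delta A_0=j_0,\qquad\partial_tA_0=-\Delta^{-1}\nabla\cdot\bj,\qquad\Box\bA-\nabla\partial_tA_0=\bj .
\end{equation}
The first and last of these are the Maxwell equations in Coulomb gauge.

\emph{Uniqueness.} Take any solution in the stated class. Lemma \ref{fixed}, applied at each time, gives $A_0\in C^0Z^\sigma$ and $\psi\in C^0\wH^{s-1}$. The divergence of the last equation in \eqref{ell} shows that $\partial_tA_0+\Delta^{-1}\nabla\cdot\bj$ is harmonic. It lies in $\dot H^{0+}$, so it vanishes. Therefore \eqref{C} and \eqref{A0} hold. Proposition \ref{main} applies to any splitting of $\phi$ and $\bA=\mathbb P\bA$ into $X_+$ and $X_-$ parts. So \eqref{lin} places $\phi_\pm$ and $\bA_\pm$ in the iteration space, where the solution is unique.

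\emph{Regularity of $A_0$.} We have $\phi\in C^0H^{s'}$ and $D_\mu\phi\in C^0H^{s'-1}$. The classical Sobolev product law in the plane (see \cite{AFS}) gives $H^{s'}\cdot H^{s'-1}\subset H^{\min(2s'-2,s'-1)}$ for $\frac12<s'\ne1$. Now use \eqref{ell} and the boundedness of $\hat\jmath_\mu$ near $\xi=0$.
\end{proof}

\section{MKG in Lorenz gauge}

The null structure is present only when $G=\partial^\mu A_\mu$ vanishes, which is not the case during an iteration. We use the splitting of \cite{ST}, but insert it in every term, so that the current stays conserved. Put
$$A'=(A_0,\bA+\Lambda^{-2}\nabla G),\qquad\text{so that}\qquad\partial^\mu A'_\mu=\Lambda^{-2}G .$$
With $D'_\mu=\partial_\mu+iA'_\mu$ and $j'_\mu=\im(\phi\overline{D'_\mu\phi})$, consider
\begin{equation}\label{L}
\Box A_\mu=j'_\mu,\qquad(\Box+m^2)\phi=2iA'^\mu\partial_\mu\phi+i(\Lambda^{-2}G)\phi-A'^\mu A'_\mu\phi .
\end{equation}
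The second equation is exactly $D'^\mu D'_\mu\phi=m^2\phi$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $v_j=\pm_j\xi_j/\jb{\xi_j}=\omega_j+O(\jb{\xi_j}^{-1})$. The half-wave $A_{\pm_1}$, at frequency $\xi_1$, contributes $\hat\bA+v_1(\hat A_0-v_1\cdot\hat\bA)$ to $\hat\bA'$. So $A'$ is obtained from $A_\pm$ by bounded multipliers. The contribution of $A_{\pm_1}$ and $\phi_{\pm_2}$ to $A'^\mu\partial_\mu\phi$ is
$$\pm_2i\jb{\xi_2}\Big[(v_1\cdot v_2-1)\hat A_0+\big(v_2-(v_1\cdot v_2)v_1\big)\cdot\hat\bA\Big]\hat\phi .$$
Both coefficients in the bracket are $O(\theta+\jb{\xi_1}^{-1}+\jb{\xi_2}^{-1})$. The term $(\Lambda^{-2}G)\phi$ has symbol $O(\jb{\xi_1}^{-1})$. Hence \eqref{E2} applies to both quadratic terms, and \eqref{E1} and \eqref{E3} apply to the remaining nonlinear terms. By Section 2, \eqref{L} is locally well-posed for arbitrary data with real $a_\mu,\dot a_\mu$, and $A$ is real.

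For smooth solutions $\partial^\mu j'_\mu=0$. Therefore $G$ is the free wave with data
$$G(0)=\nabla\cdot\ba-\dot a_0,\qquad\partial_tG(0)=\nabla\cdot\dot\ba-\Delta a_0-\im(\phi_0\overline{\phi_1})+|\phi_0|^2a_0 .$$
By Lemma \ref{fixed} these expressions are continuous in the data, so the statement extends to all solutions. Under our hypotheses both vanish. Then $G=0$ and $A'=A$, and \eqref{L} is \eqref{MKG} in Lorenz gauge. Conversely, every solution in Lorenz gauge solves \eqref{L}, which gives uniqueness.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $p>2$ and $\kappa>0$. It suffices to treat $s=\kappa+\frac12$. Take $l=\kappa+\frac14$, so that \eqref{new} holds except for equality in its second condition. Replace the $\ell^p$ sums over dyadic frequencies by $\ell^2$ sums, and call the resulting stronger norms starred.

Proposition \ref{main} holds in the starred norms. Indeed, only \eqref{HH} needs attention. Its left side is now $N_0^{\alpha+l-2s}$, which is summable in $N_0$, and the sum over $N_1\sim N_2$ is handled by Cauchy-Schwarz. The estimate \eqref{lin} applies to each dyadic piece. So \eqref{L} is locally well-posed in the starred norms, with persistence of regularity.

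For large $K$ define
$$\hat f_K(\eta)=K^{-1/2}|\eta|^{-3/2}\quad\text{if }|\eta_2|\le\eta_1\text{ and }2^K\le|\eta|\le2^{2K},$$
and $\hat f_K=0$ otherwise. Since $s=\frac32-\frac2p$, each of the $O(K)$ dyadic pieces has $\wH^s$ norm $O(K^{-1/2})$. So the starred norm of $f_K$ is bounded, while $\|f_K\|_{\wH^s}\lesssim K^{1/p-1/2}\to0$.

Take $\phi_0=\delta f_K$ with $0<\delta\le1$, and all other data zero. The constraints hold. We obtain smooth solutions in Lorenz gauge, of starred norm $O(\delta)$, on an interval $[0,T_0]$ with $T_0\le1$ independent of $K$ and $\delta$. Let
$$\lambda(\eta)=(m^2+|\eta|^2)^{1/2},\qquad\hat\Phi(t,\eta)=\cos(t\lambda(\eta))\hat f_K(\eta).$$
For small $T_0$ the linear terms can be absorbed in \eqref{lin}. Proposition \ref{main} then shows that $A$ and $\phi-\delta\Phi$ are $O(\delta^2)$ in the starred norms. Applying it once more,
$$\bA=\delta^2\,\Box^{-1}\im(\Phi\nabla\overline\Phi)+O(\delta^3)\quad\text{in }C^0([0,T_0],\wH^l),$$
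uniformly in $K$, where $\Box^{-1}$ is taken with zero data.

Let $B$ be the disc $|\xi-(0,\frac12)|\le\frac1{10}$. Taking the curl, we find in $L^p(B)$
$$\hat F_{12}(t,\xi)=c\,\delta^2\int(\xi_2\eta_1-\xi_1\eta_2)\hat f_K(\eta)\hat f_K(\eta-\xi)\,I\,d\eta+O(\delta^3),$$
where $c\ne0$ is an absolute constant and
$$I=\int_0^t\frac{\sin((t-t')|\xi|)}{|\xi|}\cos(t'\lambda(\eta))\cos(t'\lambda(\eta-\xi))\,dt' .$$
Write the product of cosines as a sum. The difference frequency is at most $|\xi|\le1$, and contributes $\gtrsim t^2$ to $I$. The sum frequency contributes $O(2^{-K})$, by integration by parts. Furthermore $\xi_2\eta_1-\xi_1\eta_2\sim|\eta|$ on the support, and
$$\int|\eta|\hat f_K(\eta)\hat f_K(\eta-\xi)\,d\eta\sim1 .$$
Given $t$, fix $\delta\ll t^2$. Then $\|\hat F_{12}(t)\|_{L^p(B)}\gtrsim\delta^2t^2$ for all large $K$. This proves the theorem in Lorenz gauge.

To pass to Coulomb gauge, put $\chi=-\Delta^{-1}\nabla\cdot\bA$ and replace $(\phi,A_\mu)$ by $(e^{-i\chi}\phi,A_\mu+\partial_\mu\chi)$. Since $\Box\bA=\bj\in C^0L^1$ with zero data, $\hat\bA$ and its first two time derivatives are bounded near $\xi=0$. Thus $\chi\in C^2([0,T_0],Z^k\cap\dot H^{0+})$ for every $k$, and the new solution is smooth and lies in the required class. As $\chi=\partial_t\chi=0$ at $t=0$, the data are unchanged. So is $F_{12}$.
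\end{proof}

\noindent{\bf Remarks.} 1. The gap in \cite{P} is its Lemma 3.4. That lemma bounds $\|\widetilde{uv}\|_{L^p}$ when $u$ and $v$ have $\alpha_1,\alpha_2\ge0$ derivatives and $\alpha_1+\alpha_2>\frac3{2r}$. Let $\tilde u$ be the indicator function of $\{|\xi|\sim N,\ |\tau-|\xi||\le1\}$, and $v=\bar u$. Then $\widetilde{uv}\gtrsim N^2$ near the origin, which forces $\alpha_1+\alpha_2\ge\frac4r-2$. So the lemma fails for $r<\frac54$, and it is applied with $r=1+$.

\noindent 2. In Coulomb gauge, the difference $w$ of two bounded solutions of \eqref{Gauss} satisfies $\Delta w^2=2|\nabla w|^2+2|\phi_0|^2w^2$. Bounded subharmonic functions on the plane are constant. So $w$ is constant, and $w=0$ unless $\phi_0=0$. For $\phi_0=\epsilon f$ and $\phi_1=-i\epsilon f$, with $f\ne0$ a real Schwartz function, the only bounded solution is therefore $a_0\equiv1$. It does not lie in $\dot H^{0+}$, and it does not tend to zero with $\epsilon$. This is why $a_0$ is counted among the data in Theorem \ref{T1}.

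\noindent 3. Assume \eqref{new}. Let $f_0\in\wH^s$ be radial and $f_1\in\wH^{s-1}$ odd, both real and compactly supported. Then
$$a_0=\Delta^{-1}(f_0f_1)\in Z^\sigma\cap\dot H^{0+},\qquad\phi_0=f_0,\qquad\phi_1=i(f_1-a_0f_0)$$
satisfy \eqref{Gauss} in Coulomb gauge. The regularity $A_0(0)\in\dot H^{\min(2s,s+1)}$ would require $f_0f_1\in H^{\min(2s-2,s-1)}$. For $r=2$ and $s=1$ this fails with an unbounded $f_0\in H^1$ and a suitable $f_1\in L^2$. For $r<2$ it fails with smooth cutoffs of $f_0=1+|x|^e$ and $f_1=x_1|x|^{e-2}$, where $e$ is irrational and $s-\frac2r<e<s-1$. Indeed, then $f_0f_1\notin H^{\min(2e,e)}$.

\end{document}
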